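\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\im}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\leq_{\mathrm{st}}}
\title{Optimal concentration of the half-space Airy line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq2$, we determine the upper and lower tail exponents of the $k$th curve of the half-space Airy line ensembles up to absolute constants. The result covers all deviations, all times and all boundary parameters. For deviations $o(k^{2/3})$ we find the exact constant, which gives a central limit theorem and a moderate deviation principle. The main tool is a reflection principle that compares two independent half-space ensembles with the Airy line ensemble at two opposite times.
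\end{abstract}
\maketitle

\section{Introduction and the main theorems}

\subsection{Preface}
The half-space Airy line ensembles $\A^\varpi=\{\A^\varpi_k\}_{k\geq1}$ were constructed in \cite{DY} for $\varpi\in\R$ and in \cite{DSY} for $\varpi=\infty$. For Kardar--Parisi--Zhang models with a boundary, they play the role that the stationary Airy line ensemble $\B=\{\B_k\}_{k\geq1}$ of \cite{PS,CH} plays in full space. Their correlations are Pfaffian, with kernels going back to \cite{FNH,BBCS}.

In both settings the $k$th curve stays close to $-\gamma_k$, where
\[
\gamma_k=(3\pi k/2)^{2/3}.
\]
In full space, the fluctuations are asymptotically Gaussian with variance $(\log k)/(2\gamma_k)$ \cite{Sos,Gus,Hagg}. Tail bounds appear in \cite{CG,DV,Zh1}, a large deviation principle in \cite{Zh2}, and fine expansions of the generating function of the particle count in \cite{BB,CC}. In half-space, the best previous result that we know of is due to Huang and Yang \cite[Theorem 1.1]{HY}:
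\begin{equation}\label{eq:HY}
\PP\Big(|\A_k^\varpi(t)+\gamma_k|\geq uk^{-1/3}\sqrt{\log(2+k)}\Big)\leq Ce^{-cu}\qquad\text{for }u\geq1.
\end{equation}
Here $C$ is absolute for $k\geq2$. For $k=1$ it depends on $\varpi$ and on an upper bound for $t$.

Our first theorem gives the true order of both tails. For $x>0$, define
\[
I_k^+(x)=I_k^-(x)=\frac{k^{2/3}x^2}{\log(2+k^{2/3}/x)}\quad\text{if }x\leq k^{2/3},\qquad
I_k^+(x)=kx^{3/2},\quad I_k^-(x)=x^3\quad\text{if }x>k^{2/3}.
\]
We write $a_+=\max(a,0)$, $a_-=\max(-a,0)$ and $\log_+a=(\log a)_+$.

\begin{theorem}\label{thm:tails}
There are absolute constants $c,C>0$ such that, for all $\varpi\in\R\cup\{\infty\}$, $t\geq0$, $k\geq2$, $x>0$ and both signs,
\[
c\,e^{-CI_k^\pm(x)}\leq\PP\big(\pm(\A_k^\varpi(t)+\gamma_k)\geq x\big)\leq Ce^{-cI_k^\pm(x)}.
\]
The upper bounds also hold for $k=1$ and all $t\geq0$, with $C$ depending only on $\varpi_-$.
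\end{theorem}

In particular, $e^{-cu}$ in \eqref{eq:HY} can be replaced by $\exp(-c\min(u^2,k^{1/2}u^{3/2}))$. The next theorem identifies the constant in the exponent for all $x=o(k^{2/3})$. Let $\overline\Phi$ be the tail function of the standard normal law. With $k^{1/3}/0=\infty$, set
\[
\sigma_k(t,x)^2=\frac1{2\gamma_k}\left[\log\frac{k}{1+k^{1/3}x}+\log_+\min\Big(\frac{k}{1+k^{1/3}x},\frac{k^{1/3}}t\Big)\right].
\]

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all $\varpi\in\R\cup\{\infty\}$, $t\geq0$, $k\geq1/\delta$, $0\leq x\leq\delta k^{2/3}$ and both signs,
\[
\left|\frac{\log\PP\big(\pm(\A_k^\varpi(t)+\gamma_k)\geq x\big)}{\log\overline\Phi\big(x/\sigma_k(t,x)\big)}-1\right|\leq\varepsilon.
\]
In particular, $(\A_k^\varpi(t)+\gamma_k)/\sigma_k(t,0)$ converges to the standard normal law as $k\to\infty$, uniformly in $\varpi$ and $t$.
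\end{theorem}

Asymptotically, $\sigma_k(t,0)^2$ is twice the full-space variance at $t=0$, and $4/3$ times the full-space variance at every fixed $t>0$. The two variances agree for $t\geq k^{1/3}$. Campbell \cite{Cam} recently found a similar slow crossover of the variance in the bulk of the GOE--GUE transition, by a different method.

We also obtain a bound that is uniform on time intervals. An estimate of this kind \cite[Corollary 6.3]{DV} underlies the bridge representation in full space.

\begin{theorem}\label{thm:sup}
For all $\varpi\in\R\cup\{\infty\}$, $T\geq0$, $k\geq1$, $x>0$ and both signs,
\[
\PP\Big(\sup_{t\in[T,T+1]}\pm(\A_k^\varpi(t)+\gamma_k)\geq x\Big)\leq Ck^2e^{-cI_k^\pm(x)}.
\]
The constants are absolute, except that for $k=1$ the constant $C$ depends on $\varpi_-$.
\end{theorem}

We do not determine the constant in the exponent when $x$ is of order $k^{2/3}$ or larger, and for $k=1$ we claim only upper bounds.

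The proof of \eqref{eq:HY} combines a variance bound with log-concavity. We instead compute exponential moments. We first show that the sum of two independent half-space particle counts at time $t$ agrees, up to a bounded error, with the sum of the full-space counts at times $-t$ and $t$. This is a dynamical form of the superposition identities of Gunson \cite{Gun} and Forrester--Rains \cite{FR}. A related reflection principle for lattice paths is due to Byun \cite{Byun}. The full-space quantity is a Fredholm determinant. We compare it with a Wiener--Hopf determinant, which we evaluate as in Widom's proof of the strong Szeg\H{o} theorem \cite{Wid}. The comparison uses the low-rank approximation of kernels with displacement structure \cite{BT}; see \cite{KRD} for an application of that idea to the sine kernel.

\subsection{The ensembles and the facts that we use}
Throughout, $c$, $C$ and implied constants are absolute unless stated otherwise. We write $\st$ for stochastic domination. Put
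\[
N^\varpi(t,r)=\#\{k:\A_k^\varpi(t)>-r\},\qquad N^\B(t,r)=\#\{k:\B_k(t)>-r\},\qquad \Sigma(t,r)=N^\B(-t,r)+N^\B(t,r).
\]
Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The laws $\mathrm{GOE}_n$, $\mathrm{GUE}_n$ and $\mathrm{GSE}_n$ on $\mathsf W_n=\{x_1>\dots>x_n\}$ have densities proportional to $\Delta e^{-|x|^2/2}$, $\Delta^2e^{-|x|^2}$ and $\Delta^4e^{-|x|^2}$, respectively. The matrix Ornstein--Uhlenbeck (OU) flow takes an $n\times n$ Hermitian matrix $H$ in time $\tau$ to
\begin{equation}\label{eq:OU}
e^{-\tau}H+\sqrt{1-e^{-2\tau}}\,G_n,
\end{equation}
where $G_n$ is an independent Hermitian matrix with density proportional to $e^{-\operatorname{Tr}G^2}$. By \emph{edge scaling} we mean the time change $\tau=tn^{-1/3}$ together with the map $y\mapsto\sqrt2n^{1/6}(y-\sqrt{2n})$ on eigenvalues. We use four known facts.

\smallskip\noindent\textbf{(F1)} \cite[Theorem 1.4, Remark 1.6]{DY}, \cite[Theorems 1.16, 1.20, 1.26]{DSY}. The curves of $\A^\varpi$ are continuous and ordered on $[0,\infty)$. The ensemble $(\A^\varpi(t)-t^2)/\sqrt2$ has the Brownian Gibbs property on $(0,\infty)$. At each fixed time the points have a one-point density, so the law of $\A^\varpi_k(t)$ has no atoms. For finite $\varpi$ this density is
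\begin{equation}\label{eq:density}
\rho(x)=\frac1{(2\pi\im)^2}\iint\frac{(z+w+2t)(z+t+\varpi)}{2(z+t)(z-w)(w+t+\varpi)}\,e^{z^3/3-w^3/3-x(z-w)}\,dw\,dz.
\end{equation}
The $z$ contour consists of the rays from $|\varpi|+9-t$ at angles $\pm\pi/3$, and the $w$ contour of the rays from $|\varpi|+3-t$ at angles $\pm2\pi/3$. Both are oriented upward.

\smallskip\noindent\textbf{(F2)} \cite[Proposition 1.7]{HY}. For $\varpi\in\R$, $t\geq0$ and $k\geq1$, we have $\A^\infty_{k+1}(t)\st\A_k^\varpi(t)$ and $\A_{k+1}^\varpi(t)\st\A_k^\infty(t)$. Equivalently, $N^\infty(t,r)-1\st N^\varpi(t,r)\st N^\infty(t,r)+1$ for all $r$.

\smallskip\noindent\textbf{(F3)} \cite[Proposition 4.4]{HY}. For even $n$, start \eqref{eq:OU} from a matrix whose spectrum is a $\mathrm{GSE}_{n/2}$ sample with each point doubled. For fixed $t>0$ and $k$, the edge-scaled $k$th largest eigenvalue converges in law to $\A_k^\infty(t)$.

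\smallskip\noindent\textbf{(F4)} \cite{PS,CH}. The edge-scaled eigenvalues of the stationary OU flow converge in law to $\B$, locally uniformly in time. At finitely many times $\B$ is determinantal. Its kernel at $(t_1,x_1;t_2,x_2)$ is $\int_0^\infty e^{-s(t_1-t_2)}\Ai(x_1+s)\Ai(x_2+s)\,ds$ if $t_1\geq t_2$, and minus the same integral taken over $s<0$ if $t_1<t_2$. The equal-time kernel is denoted by $K_\Ai$. By \cite{Sos}, $\E N^\B(t,r)=\mu(r)+O(1)$ for $r\geq1$, where $\mu(r)=\frac2{3\pi}r^{3/2}$.

\subsection{Main inputs and the proofs of Theorems \ref{thm:tails} and \ref{thm:sharp}}
The first input is the reflection principle.

\begin{proposition}\label{prop:reflect}
Let $t\geq0$ and $r\in\R$, and let $N,N'$ be independent copies of $N^\infty(t,r)$. Then
\begin{equation}\label{eq:reflect}
\Sigma(t,r)-2\st N+N'\st\Sigma(t,r)+1.
\end{equation}
Moreover, for $j\geq1$ and $s\in\R$,
\begin{gather}
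\tfrac12\PP(\B_{j+1}(0)>s)^2\leq\PP(\A_j^\infty(t)>s)\leq\sqrt{2\PP(\B_j(0)>s)},\label{eq:cmp1}\\
\PP(\A^\infty_1(t)\leq s)\geq\tfrac12\PP(\B_1(0)\leq s)^2.\label{eq:cmp2}
\end{gather}
\end{proposition}

The second input evaluates the exponential moments of $\Sigma$. For $r>0$, $\lambda\in\R$ and $t\geq0$, put
\begin{equation}\label{eq:ell}
\ell=\log\frac{r^{3/2}}{1+|\lambda|},\qquad \ell_t=\log_+\min\Big(\frac{r^{3/2}}{1+|\lambda|},\frac{\sqrt r}t\Big).
\end{equation}

\begin{proposition}\label{prop:mgf}
There is an absolute constant $\ell_0$ such that, whenever $\ell\geq\ell_0$,
\[
\log\E\, e^{\lambda(\Sigma(t,r)-\E\Sigma(t,r))}=\frac{\lambda^2}{2\pi^2}\big(\ell+\ell_t+O(\log\ell)\big).
\]
\end{proposition}

The last input concerns the far tails.

\begin{proposition}\label{prop:far}
Let $s\geq0$ and $j\geq1$.
\begin{enumerate}
\item $\exp(-Cj(s+j^{2/3})^{3/2})\leq\PP(\B_j(0)>s)\leq Ce^{-js^{3/2}}$, and $\PP(\B_1(0)\leq-s)\geq ce^{-Cs^3}$.
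\item For $\varpi\in\R$ and $t\geq0$, we have $\PP(\A_1^\varpi(t)>s)\leq C'e^{-s^{3/2}/2}$, where $C'$ depends only on $\varpi_-$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply \eqref{eq:reflect} and (F2) to the monotone function $n\mapsto e^{\lambda n}$. Together with Proposition \ref{prop:mgf} and (F4), this gives, for every $\varpi$ and $\ell\geq\ell_0$,
\begin{equation}\label{eq:hsmgf}
\log\E\,e^{\lambda(N^\varpi(t,r)-\mu(r))}=\frac{\lambda^2}{4\pi^2}\big(\ell+\ell_t+O(\log\ell)\big)+O(|\lambda|).
\end{equation}
Fix a sign, and take any sequence of parameters $(k,x,t,\varpi)$ with $k\to\infty$ and $x=o(k^{2/3})$. It suffices to show that the ratio in the theorem tends to $1$ along a subsequence. Put
\[
r=\gamma_k\mp x,\qquad Z=\pm(N^\varpi(t,r)-\mu(r)),\qquad h=|\mu(r)-k|,\qquad v=\gamma_k\sigma_k(t,x)^2/\pi^2.
\]
Up to a null set, the event in the theorem is $\{Z\geq h\}$ for the upper sign and $\{Z\geq h+1\}$ for the lower sign. Since $\mu(\gamma_k)=k$, we have $h=(1+o(1))\sqrt{\gamma_k}\,x/\pi$. Hence $h/\sqrt v=(1+o(1))x/\sigma_k(t,x)$ and $v\asymp\log(k/(1+h))\to\infty$.

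Let $b=\max(h,\sqrt v)$ and $\lambda=sb/v$, with $s\neq0$ fixed. Up to constants depending on $s$, the ratio $(1+|\lambda|)/(1+k^{1/3}x)$ lies between $1/v$ and $1$. Therefore $\ell\asymp v$ and $\ell+\ell_t=2\pi^2v+O_s(\log v)$. Also $|\lambda|=o(b^2/v)$. So \eqref{eq:hsmgf} gives
\[
\frac v{b^2}\log\E\,e^{sbZ/v}\longrightarrow\frac{s^2}2\qquad\text{for every }s\in\R.
\]
Pass to a subsequence along which $h/\sqrt v\to y\in[0,\infty]$. If $y<\infty$, then $Z/\sqrt v$ converges to the standard normal law, and the probability tends to $\overline\Phi(y)\in(0,1/2]$. If $y=\infty$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} shows that $Z/h$ satisfies a large deviation principle with speed $h^2/v$ and rate function $z^2/2$. The logarithm of the probability is then $-(1+o(1))h^2/(2v)$, and so is $\log\overline\Phi(x/\sigma_k(t,x))$.

The central limit theorem follows because $\sigma_k(t,x)/\sigma_k(t,0)\to1$ when $x=O(\sigma_k(t,0))$.
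\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Let $p_k^\pm(x)$ be the probability in the theorem. Fix $\delta\leq1/4$ as in Theorem \ref{thm:sharp} with $\varepsilon=1/2$.

\smallskip\noindent\textbf{Step 1.} Suppose that $k\geq1/\delta$ and $x\leq\delta k^{2/3}$. Then
\[
-\log p_k^\pm(x)\asymp1+x^2/\sigma_k(t,x)^2\asymp1+I_k^\pm(x),
\]
which proves the theorem in this range. In particular, $p_k^\pm(\delta k^{2/3})\leq e^{-ck^2}$ for $k\geq1/\delta$.

Outside this range, put $R=x+\gamma_k$. Then $1+I_k^+(x)\asymp kR^{3/2}$ and $1+I_k^-(x)\asymp R^3$.

\smallskip\noindent\textbf{Step 2.} We prove the remaining lower bounds, for $k\geq2$. By orderedness, (F2), \eqref{eq:cmp1}, \eqref{eq:cmp2} and Proposition \ref{prop:far}(1),
\begin{align*}
p_k^+(x)&\geq\PP(\A^\infty_{k+1}(t)>x)\geq\tfrac12\PP(\B_{k+2}(0)>x)^2\geq ce^{-CkR^{3/2}},\\
p_k^-(x)&\geq\PP(\A^\infty_1(t)\leq-R)\geq\tfrac12\PP(\B_1(0)\leq-R)^2\geq ce^{-CR^3}.
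\end{align*}

\noindent\textbf{Step 3.} We prove the remaining upper bounds, for $k\geq1$. They are trivial when $R$ is bounded, so we may assume $x\geq\delta k^{2/3}$.

For the lower tail, let $k'$ be the largest integer with $\gamma_{k'}+\delta k'^{2/3}\leq R$. Then $k'\geq k$ and $k'\asymp R^{3/2}$. For large $R$, orderedness and Step 1 give $p_k^-(x)\leq p^-_{k'}(\delta k'^{2/3})\leq e^{-cR^3}$.

For the upper tail with $x\leq2\gamma_k$, Step 1 gives $p_k^+(x)\leq p_k^+(\delta k^{2/3})\leq Ce^{-ck^2}$, which suffices. If $x>2\gamma_k$, put $s=x-\gamma_k\geq R/3$. For $k\geq2$, we get
\[
p_k^+(x)\leq\PP(\A^\infty_{k-1}(t)>s)\leq\sqrt{2\PP(\B_{k-1}(0)>s)}\leq Ce^{-ckR^{3/2}}.
\]
For $k=1$, use Proposition \ref{prop:far}(2) if $\varpi$ is finite, and \eqref{eq:cmp1} with Proposition \ref{prop:far}(1) if $\varpi=\infty$.
\end{proof}

\subsection{Outline of the remaining sections}
Sections \ref{sec:reflect}, \ref{sec:mgf} and \ref{sec:far} prove Propositions \ref{prop:reflect}, \ref{prop:mgf} and \ref{prop:far}, in that order. Section \ref{sec:sup} deduces Theorem \ref{thm:sup} from Theorem \ref{thm:tails} and the Gibbs property.

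\section{A reflection principle: Proof of Proposition \ref{prop:reflect}}\label{sec:reflect}

Fix $\tau>0$ and $a\in\R$. For $x\in\overline{\mathsf W}_n$, let $\mathsf N_x$ be the number of eigenvalues above $a$ of the matrix \eqref{eq:OU}, where $H$ has spectrum $x$. By unitary invariance of $G_n$, its law does not depend on the choice of $H$. We write $y\prec x$ if $x_1\geq y_1\geq x_2\geq\dots\geq y_n\geq x_{n+1}$.

\begin{lemma}\label{lem:interlace}
If $y\prec x$, then $\mathsf N_y\st\mathsf N_x\st\mathsf N_y+1$.
\end{lemma}

\begin{proof}
By the converse of the Cauchy interlacing theorem \cite{FP}, some Hermitian $H$ has spectrum $x$ and upper-left $n\times n$ corner with spectrum $y$. The corner of $G_{n+1}$ has the law of $G_n$. Now apply Cauchy interlacing to \eqref{eq:OU} and its corner.
\end{proof}

Let $O_n$ denote $\mathsf N_x$ with $x\sim\mathrm{GOE}_n$. For even $n$, let $S_n$ denote $\mathsf N_x$ with $x$ a doubled $\mathrm{GSE}_{n/2}$ sample. Primes denote independent copies. Let $\Sigma_n$ be the sum of two conditionally independent copies of $\mathsf N_y$, given $y\sim\mathrm{GUE}_n$. By reversibility and the Markov property, $\Sigma_n$ has the law of the sum of the counts of the stationary OU flow at times $-\tau$ and $\tau$.

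For $x\in\mathsf W_{2n+1}$, write $x_{\rm e}=(x_2,x_4,\dots,x_{2n})$ and $x_{\rm o}=(x_1,x_3,\dots,x_{2n+1})$. Let $\nu$ be the probability measure on $\mathsf W_{2n+1}$ with density proportional to $\Delta(x_{\rm e})\Delta(x_{\rm o})e^{-|x|^2/2}$. Forrester and Rains \cite{FR} proved that
\begin{equation}\label{eq:FR}
x_{\rm e}\sim\mathrm{GUE}_n\ \text{ if }x\sim\nu,\qquad\qquad x_{\rm e}\sim\mathrm{GSE}_n\ \text{ if }x\sim\mathrm{GOE}_{2n+1}.
\end{equation}

\begin{lemma}\label{lem:super}
We have $\Sigma_n\st O_n+O'_{n+1}\st\Sigma_n+1$.
\end{lemma}

\begin{proof}
Let $p_\tau(u,\cdot)$ be the Gaussian density with mean $e^{-\tau}u$ and variance $(1-e^{-2\tau})/2$. For $x\in\mathsf W_n$, the Harish-Chandra--Itzykson--Zuber formula shows that the spectrum of \eqref{eq:OU} has density
\[
e^{n(n-1)\tau/2}\,\frac{\Delta(y)}{\Delta(x)}\det[p_\tau(x_i,y_j)]_{i,j=1}^n.
\]
Fix $z\in(0,1]$ and put $\varphi_j(u)=\int p_\tau(u,y)\,y^{j-1}z^{\one\{y>a\}}\,dy$. Andr\'eief's identity gives
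\begin{equation}\label{eq:andreief}
\E z^{\mathsf N_x}=c_n\frac{F_n(x)}{\Delta(x)},\qquad F_n(x)=\det[\varphi_j(x_i)]_{i,j=1}^n,
\end{equation}
where $c_n$ does not depend on $x$ or $z$.

We claim that, for $x\in\mathsf W_{2n+1}$,
\begin{equation}\label{eq:gunson}
\sum_{J\subset\{1,\dots,2n+1\},\ |J|=n}F_n(x_J)F_{n+1}(x_{J^c})=2^nF_n(x_{\rm e})F_{n+1}(x_{\rm o}).
\end{equation}
For Vandermonde determinants this is \cite[Lemma 4.1]{FR}. In general, consider the square matrix whose first $n$ rows are $((-1)^i\varphi_j(x_i))_i$ for $j\leq n$, and whose other rows are $(\varphi_j(x_i))_i$ for $j\leq n+1$. By Laplace expansion along the first $n$ rows, its determinant is $(-1)^{n(n+1)/2}$ times the left side of \eqref{eq:gunson}. Now add the row $(\varphi_j(x_i))_i$ to the $j$th row, for each $j\leq n$. The first $n$ rows then vanish in the odd columns and are doubled in the even ones. Expanding again gives the right side, with the same sign.

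Integrate \eqref{eq:andreief} against $\mathrm{GOE}_n$ and $\mathrm{GOE}_{n+1}$, multiply the results, and order the $2n+1$ variables. By \eqref{eq:gunson} and then \eqref{eq:andreief},
\[
\E z^{O_n}\,\E z^{O_{n+1}}=c'\int_{\mathsf W_{2n+1}}F_n(x_{\rm e})F_{n+1}(x_{\rm o})e^{-|x|^2/2}\,dx=c''\int\E z^{\mathsf N_{x_{\rm e}}}\,\E z^{\mathsf N_{x_{\rm o}}}\,\nu(dx),
\]
with $c',c''$ independent of $z$. Taking $z=1$ gives $c''=1$. Thus $O_n+O_{n+1}'$ has the law of $\mathsf N_{x_{\rm e}}+\mathsf N_{x_{\rm o}}$, where $x\sim\nu$ and the two terms are independent given $x$. Since $x_{\rm e}\prec x_{\rm o}$, the result follows from Lemma \ref{lem:interlace} and \eqref{eq:FR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reflect}]
Let $n$ be even. For $x\in\mathsf W_{n+1}$ we have $(x_2,x_2,\dots,x_n,x_n)\prec x$. So \eqref{eq:FR} and Lemma \ref{lem:interlace} give $S_n\st O_{n+1}\st S_n+1$. A corner of a GOE matrix is a GOE matrix, so also $O_n\st O_{n+1}\st O_{n+2}$. By Lemma \ref{lem:super},
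\[
\Sigma_n\st O_n+O'_{n+1}\st S_n+S_n'+2,\qquad S_n+S_n'\st O_{n+1}+O_{n+2}'\st\Sigma_{n+1}+1.
\]
Let $t>0$, and take $\tau=tn^{-1/3}$ and $a=\sqrt{2n}-r/(\sqrt2n^{1/6})$. By (F3), $S_n$ converges in law to $N^\infty(t,r)$. By (F4), both $\Sigma_n$ and $\Sigma_{n+1}$ converge in law to $\Sigma(t,r)$. This proves \eqref{eq:reflect} for $t>0$. The case $t=0$ follows by letting $t\downarrow0$ and using (F1).

The two summands of $\Sigma_n$ are conditionally independent and identically distributed. Jensen's inequality and passage to the limit therefore give, for each set $A$ of integers,
\[
\PP\big(N^\B(-t,r)\in A,\ N^\B(t,r)\in A\big)\geq\PP\big(N^\B(0,r)\in A\big)^2.
\]
Take $r=-s$, and abbreviate $N^\B=N^\B(0,r)$ and $\Sigma=\Sigma(t,r)$. Then \eqref{eq:cmp1} and \eqref{eq:cmp2} follow from
\begin{gather*}
\PP(N\geq j)^2\leq\PP(N+N'\geq2j)\leq\PP(\Sigma\geq2j-1)\leq2\PP(N^\B\geq j),\\
2\PP(N\geq j)\geq\PP(N+N'\geq2j-1)\geq\PP(\Sigma\geq2j+1)\geq\PP(N^\B\geq j+1)^2,\\
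2\PP(N=0)\geq\PP(N+N'\leq1)\geq\PP(\Sigma=0)\geq\PP(N^\B=0)^2.\qedhere
\end{gather*}
\end{proof}

\section{Analysis of the two-time determinant: Proof of Proposition \ref{prop:mgf}}\label{sec:mgf}

Section \ref{sec:formula} writes the exponential moment as a determinant, and Section \ref{sec:sine} computes the analogous determinant for the sine kernel. Sections \ref{sec:rank} and \ref{sec:compare} compare the two.

\subsection{A determinant formula}\label{sec:formula}
We write $s_1(Y)\geq s_2(Y)\geq\cdots$ for the singular values of an operator $Y$, $\|Y\|$ for its operator norm, and $\|Y\|_2$ for its Hilbert--Schmidt norm. For Hilbert--Schmidt $Y$, define
\[
D(Y)=\log\det(1+Y^*Y)=\sum_j\log(1+s_j(Y)^2).
\]
Multiplying $Y$ on either side by a contraction does not increase $D(Y)$.

\begin{lemma}\label{lem:perturb}
If $Y-Y'=F+E$ with $\operatorname{rank}F\leq n$, and $0<\varepsilon\leq1$, then
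\[
D(Y)\leq(1+\varepsilon)D(Y')+n\log(1+\|Y\|^2)+2\varepsilon^{-1}\|E\|_2^2.
\]
\end{lemma}

\begin{proof}
Since $s_{j+n}(Y)\leq s_j(Y'+E)$, we have $D(Y)\leq n\log(1+\|Y\|^2)+D(Y'+E)$. Next,
\[
(Y'+E)^*(Y'+E)\leq(1+\varepsilon)Y'^*Y'+2\varepsilon^{-1}E^*E.
\]
It remains to use $\log\det(1+A+B)\leq\log\det(1+A)+\operatorname{Tr}B$ for $A,B\geq0$, and $1+(1+\varepsilon)u\leq(1+u)^{1+\varepsilon}$ for $u\geq0$.
\end{proof}

On $L^2(\R)$, let $P$ and $Q$ be multiplication by $\one_{(0,\infty)}$ and $\one_{(-\infty,0)}$. Put $w=e^\lambda-1$ and $m=1+|\lambda|$. For an orthogonal projection $K$, define
\[
G_K=QKP,\qquad T_K=1+wPKP,\qquad X_K=wG_KT_K^{-1}.
\]
We will repeatedly use the bounds $\|T_K^{-1}\|\leq e^m$ and $|w|\leq\min(1,|\lambda|)e^m$. From now on, $K$ is the projection with kernel $K_\Ai(y_1-r,y_2-r)$, and $e_t$ is multiplication by $e^{-t|y|}$.

\begin{lemma}\label{lem:det}
For $t\geq0$, we have $\log\E e^{\lambda\Sigma(t,r)}=2\log\E e^{\lambda N^\B(0,r)}+D(e_tX_Ke_t)$.
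\end{lemma}

\begin{proof}
The Airy transform $f\mapsto\int\Ai(\cdot+x)f(x)\,dx$ is a unitary involution of $L^2(\R)$. It turns $\one_{(-r,\infty)}$ into $K$. It turns the blocks of the kernel in (F4) at times $\pm t$ into $P$, $e_t^2P$ and $-e_t^2Q$. For $t>0$, the operators $KPK$, $Ke_t^2PK$ and $Ke_t^2QK$ are positive with finite trace. Put $Z=(1+wKPK)^{-1}$. Then $\E e^{\lambda N^\B(0,r)}=\det Z^{-1}$, and a Schur complement gives
\[
\E e^{\lambda\Sigma(t,r)}=\det\begin{pmatrix}Z^{-1}&wKe_t^2PK\\-wKe_t^2QK&Z^{-1}\end{pmatrix}=(\det Z^{-1})^2\det\big(1+w^2ZKe_t^2QKZKe_t^2PK\big).
\]
By cyclicity, the last determinant is $\det(1+Y^*Y)$ with $Y=we_tQKZKPe_t$. Since $ZKP=KPT_K^{-1}$, we have $Y=e_tX_Ke_t$.

For $t=0$, let $a_j$ be the eigenvalues of $PKP$. Since $G_K^*G_K=PKP-(PKP)^2$,
\[
e^{D(X_K)}=\prod_j\Big(1+\frac{w^2a_j(1-a_j)}{(1+wa_j)^2}\Big)=\prod_j\frac{1+(e^{2\lambda}-1)a_j}{(1+wa_j)^2},
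\]
which is the claim.
\end{proof}

\subsection{An exact formula for the sine kernel}\label{sec:sine}
On $L^2(\R,d\eta)$, let $S$ be the projection with kernel $\frac{\sin(\eta_1-\eta_2)}{\pi(\eta_1-\eta_2)}$, and let $\theta_\tau$ be multiplication by $e^{-\tau|\eta|}$.

\begin{lemma}\label{lem:sine}
For $\tau>0$, we have $D(\theta_\tau X_S\theta_\tau)=\frac{\lambda^2}{4\pi^2}\log(1+\tau^{-2})$.
\end{lemma}

\begin{proof}
We identify a bounded function of $\xi$ with the Fourier multiplier that multiplies $e^{\im\xi\eta}$ by it. For $\operatorname{Im}\xi>0$, let
\[
g(\xi)=\frac\lambda\pi\int_0^\infty\frac{\sin p}pe^{\im\xi p}\,dp=\frac\lambda{2\pi\im}\log\frac{\xi-1}{\xi+1},\qquad\psi=e^g.
\]
On the real line $2\operatorname{Re}g=\lambda\one_{[-1,1]}$, so $1+wS=\psi\overline\psi$. The functions $\psi^{\pm1}-1$ belong to $H^2\cap H^\infty$ of the upper half-plane. By the Paley--Wiener theorem, $\psi^{\pm1}$ acts as
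\begin{equation}\label{eq:PW}
f\longmapsto f+\int_0^\infty k_\pm(p)f(\cdot+p)\,dp,\qquad k_\pm\in L^2(0,\infty).
\end{equation}
For $\phi\in H^\infty$ we have $P\phi=P\phi P$ and $\overline\phi P=P\overline\phi P$. In particular, $\phi\mapsto P\phi P$ is multiplicative on $H^\infty$. On the range of $P$ we therefore have $T_S=(P\psi P)(P\overline\psi P)$ and $wG_S=(Q\psi P)(P\overline\psi P)$. Hence $X_S=Q\psi P\psi^{-1}P$.

Put $g_\tau=g(\cdot+\im\tau)$ and $\psi_\tau=e^{g_\tau}$. Passing from $\psi$ to $\psi_\tau$ multiplies $k_\pm(p)$ in \eqref{eq:PW} by $e^{-\tau p}$. Comparing kernels gives
\[
P\psi^{-1}P\theta_\tau=\theta_\tau P\psi_\tau^{-1}P,\qquad \theta_\tau Q\psi P\theta_\tau=Q\psi_\tau P.
\]
Let $B=Pg_\tau P$, a bounded operator on the range of $P$. There $P\psi_\tau P=e^B$, so $Y=\theta_\tau X_S\theta_\tau$ equals $Q\psi_\tau Pe^{-B}$. Consequently
\[
1+Y^*Y=e^{-B^*}P\overline\psi_\tau\psi_\tau Pe^{-B}=e^{-B^*}e^Be^{B^*}e^{-B}.
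\]
The commutator $[B,B^*]=(Qg_\tau P)^*(Qg_\tau P)$ is trace class. The Helton--Howe--Pincus formula \cite{HH,Wid} states that $\det(e^Ae^Be^{-A}e^{-B})=e^{\operatorname{Tr}[A,B]}$ for bounded $A,B$ with trace class commutator. With $A=-B^*$ it gives
\[
D(Y)=\|Qg_\tau P\|_2^2=\frac{\lambda^2}{\pi^2}\int_0^\infty\frac{\sin^2p}pe^{-2\tau p}\,dp=\frac{\lambda^2}{4\pi^2}\log(1+\tau^{-2}).\qedhere
\]
\end{proof}

\subsection{Low-rank approximations}\label{sec:rank}
For $n\geq1$, we say that an operator is \emph{of type $n$} if it is the sum of an operator of rank at most $Cn$ and an operator of Hilbert--Schmidt norm at most $Ce^{-n}$. The next lemma is a simple case of the argument of \cite{BT}.

\begin{lemma}\label{lem:offdiag}
Let $Z$ be a self-adjoint contraction with kernel $\frac{a(y_1)b(y_2)-b(y_1)a(y_2)}{y_1-y_2}$, where $a,b$ are continuous. Let $U$ be a bounded interval and $V$ a Borel set with $\operatorname{dist}(U,V)\geq c|U|$. Then $\one_UZ\one_V$ and $\one_VZ\one_U$ are of type $n$ for every $n$, with constants depending only on $c$.
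\end{lemma}

\begin{proof}
By translation we may assume that $U$ is centered at $0$. For an integer $j\geq0$, the operator $Z_j=y^j\one_UZ\one_Vy^{-j}$ has norm at most $(1+2c)^{-j}$. The kernel of $Z_0-Z_j$ on $U\times V$ is $a(y_1)b(y_2)-b(y_1)a(y_2)$ times a polynomial in $y_1$ of degree less than $j$, with coefficients depending on $y_2$. So $Z_0-Z_j$ has rank at most $2j$, and $s_{2j+1}(Z_0)\leq(1+2c)^{-j}$. Truncating the singular value decomposition proves the claim for $Z_0$ and for its adjoint.
\end{proof}

Assume from now on that $\ell\geq\ell_0$, with $\ell_0$ large. Put $\kappa=r^{3/2}=me^\ell$ and $W=\kappa/40$, and note that $\log\kappa\leq m\ell$. Define
\[
\eta(y)=\tfrac23\big(r^{3/2}-(r-y)^{3/2}\big)\qquad\text{for }|y|\leq r/2,
\]
and extend $\eta$ to a $C^1$ function that is affine on each side of this interval. Then $\eta(0)=0$ and $\frac12\sqrt r\leq\eta'\leq2\sqrt r$. We identify $L^2(d\eta)$ with $L^2(dy)$ by the unitary map $f\mapsto\sqrt{\eta'}\,f\circ\eta$, which preserves $P$ and $Q$. Thus $K$ and $S$ act on the same space. Lemma \ref{lem:offdiag} applies to $K$ in the variable $y$ and to $S$ in the variable $\eta$. Let $\Pi=\one_{\{|\eta|\leq W\}}$ and $\Pi_0=\one_{\{|\eta|\leq W/4\}}$.

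\begin{lemma}\label{lem:approx}
Let $1\leq n\leq\kappa$.
\begin{enumerate}
\item The operator $\Pi(K-S)$ is of type $n$.
\item The operators $(1-\Pi_0)G_K$ and $G_K(1-\Pi_0)$ are of type $n$.
\item We have $\|\Pi G_S\|_2^2+\|G_K\|_2^2\leq Cm\ell$.
\item The operator $\Pi G_S$ is the sum of an operator of rank at most $Cm\ell$ and an operator of Hilbert--Schmidt norm at most $C\sqrt\ell\,e^{-3m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|\eta|\leq W$ then $|y|\leq r/20$, and if $|y|>r/4$ then $|\eta|>5W$. By Lemma \ref{lem:offdiag}, both $\Pi K\one_{\{|y|>r/4\}}$ and $\Pi S\one_{\{|y|>r/4\}}$ are of type $n$. It remains to treat the kernel of $K-S$ on $[-r/4,r/4]^2$.

The formula for $\eta$ is holomorphic on the complex disc $|y|\leq r/2$. On this disc put
\[
f_\pm(y)=e^{\pm\im\pi/3}\Ai\big(e^{\pm\im\pi/3}(r-y)\big),\qquad\alpha_\pm=e^{\mp\im\eta}f_\pm,\qquad\beta_\pm=e^{\mp\im\eta}f_\pm'.
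\]
By \cite[9.2.9, 9.2.14, 9.7.5, 9.7.6]{DLMF},
\[
\Ai(y-r)=f_++f_-,\qquad f_+f_-'-f_+'f_-=\frac1{2\pi\im},\qquad|\alpha_\pm|\leq Cr^{-1/4},\qquad|\beta_\pm|\leq Cr^{1/4}.
\]
The Christoffel--Darboux form of $K_\Ai$ gives the first of the following identities, and the change of variables gives the second:
\begin{align*}
(y_1-y_2)K(y_1,y_2)&=\sum_{\epsilon_1,\epsilon_2=\pm}e^{\im\epsilon_1\eta(y_1)+\im\epsilon_2\eta(y_2)}\big[\alpha_{\epsilon_1}(y_1)\beta_{\epsilon_2}(y_2)-\beta_{\epsilon_1}(y_1)\alpha_{\epsilon_2}(y_2)\big],\\
(y_1-y_2)S(y_1,y_2)&=\sum_{\epsilon=\pm}e^{\im\epsilon\eta(y_1)-\im\epsilon\eta(y_2)}\Big[\frac\epsilon{2\pi\im}\cdot\frac{(y_1-y_2)\sqrt{\eta'(y_1)\eta'(y_2)}}{\eta(y_1)-\eta(y_2)}\Big].
\end{align*}
All brackets are holomorphic and bounded by $C$ for $|y_1|,|y_2|\leq r/2$. In the second line this holds because $\operatorname{Re}\eta'\geq c\sqrt r$ on the disc, which is convex. On the diagonal $y_1=y_2$, the brackets with $\epsilon_1=\epsilon_2$ vanish. Those with $\epsilon_1=-\epsilon_2=\epsilon$ equal $\epsilon/(2\pi\im)$, as do the brackets in the second line. Therefore
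\[
(K-S)(y_1,y_2)=\sum_{\epsilon_1,\epsilon_2}e^{\im\epsilon_1\eta(y_1)+\im\epsilon_2\eta(y_2)}F_{\epsilon_1\epsilon_2}(y_1,y_2)
\]
with holomorphic $F_{\epsilon_1\epsilon_2}$. By the maximum principle in $y_1$, we have $|F_{\epsilon_1\epsilon_2}|\leq C/r$ for $|y_1|\leq r/2$ and $|y_2|\leq r/4$. Keep $j$ terms of each Taylor series in $y_1$. This gives a kernel of rank at most $4j$, and the error on $[-r/4,r/4]^2$ is at most $C2^{-j}/r$. Taking $j=\lceil2n\rceil$ proves (1).

(2) The decay of the Airy function gives
\[
\|K\one_{\{y>3r\}}\|_2^2=\int_{2r}^\infty K_\Ai(x,x)\,dx\leq Ce^{-2\kappa}\leq Ce^{-2n}.
\]
So we may replace $P$ by $\one_{[0,3r]}$. Since $|\eta|>W/4$ implies $|y|>r/320$, Lemma \ref{lem:offdiag} now applies. For the first operator take $U=[0,3r]$ and $V=(-\infty,-r/320]$. For the second take $U=[r/320,3r]$ and $V=(-\infty,0]$.

(3) Direct integration gives $\|\Pi G_S\|_2^2\leq C\int_0^W(1+v)^{-1}dv\leq C\log\kappa$. Also
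\[
G_K-\Pi G_S=(1-\Pi)G_K+Q\Pi(K-S)P.
\]
This operator has bounded operator norm and is of type $1$ by (1) and (2). Its Hilbert--Schmidt norm is therefore bounded.

(4) Cover $[-W,0]$ by $[-m,0]$ and at most $C\ell$ intervals $U=[-2^{j+1}m,-2^jm]$. For each of the latter, $\one_USP$ is of type $3m$ by Lemma \ref{lem:offdiag}. The operator $\one_{[-m,0]}S$ is a contraction followed by the operator with kernel $e^{\im\eta\xi}/\sqrt{2\pi}$ on $[-m,0]\times[-1,1]$. Keeping $j=\lceil8m\rceil$ terms of the exponential series leaves an error of at most $m^j/j!\leq e^{-8m}$. So this block is also of type $3m$. The blocks occupy disjoint sets of rows, so the squared Hilbert--Schmidt norms of the errors add.
\end{proof}

\subsection{Comparison of the determinants: Proof of Proposition \ref{prop:mgf}}\label{sec:compare}

\begin{lemma}\label{lem:main}
For $\ell\geq\ell_0$ and $t\geq0$, we have $D(e_tX_Ke_t)=\frac{\lambda^2}{2\pi^2}(\ell_t+O(\log\ell))$.
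\end{lemma}

\begin{proof}
Put $M=\lceil10(m+\log\ell)\rceil$. For large $\ell_0$ we have $M\leq\kappa$, and
\begin{equation}\label{eq:M}
e^{4m-M}\sqrt{m\ell}\leq\ell^{-1/2}.
\end{equation}
Write $Y\approx Y'$ if $Y-Y'$ is the sum of an operator of rank at most $CM$ and an operator of Hilbert--Schmidt norm at most $C|\lambda|\ell^{-1/2}$. We have $\log(1+\lambda^2e^{4m})\leq C\lambda^2/m$ and $M\leq Cm\log\ell$. So Lemma \ref{lem:perturb} with $\varepsilon=1/\ell$ shows that
\begin{equation}\label{eq:approxD}
D(Y)\leq(1+1/\ell)D(Y')+C\lambda^2\log\ell\qquad\text{if }Y\approx Y'\text{ and }\|Y\|\leq|\lambda|e^{2m}.
\end{equation}
The norm condition holds in each application below, since $\|X_K\|,\|X_S\|\leq|\lambda|e^{2m}$.

We use the rational cutoff
\[
\chi(\eta)=\big(1+(2\eta/W)^{2M}\big)^{-1}.
\]
It satisfies $\chi\leq e^{-M}$ for $|\eta|\geq W$, and $1-\chi\leq e^{-M}$ for $|\eta|\leq W/4$. Moreover $\chi\geq\theta_{4M/W}$, because $\log(1+u^{2M})\leq2Mu$ for $u\geq0$. For nonreal $z$, the commutator of $S$ with $(\eta-z)^{-1}$ has kernel $\pm\frac{\sin(\eta_1-\eta_2)}{\pi(\eta_1-z)(\eta_2-z)}$, which has rank two. By partial fractions, $[\chi,S]$ has rank at most $4M$.

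\smallskip\noindent\textbf{Step 1.} We show that $X_K\approx\Pi X_S\chi$. The identity $T_S^{-1}\chi-\chi T_K^{-1}=wT_S^{-1}P(\chi K-S\chi)PT_K^{-1}$ gives
\begin{equation}\label{eq:resolvent}
\Pi X_S\chi-X_K=w^2\,\Pi G_S\,T_S^{-1}P(\chi K-S\chi)PT_K^{-1}+w(\Pi G_S\chi-G_K)T_K^{-1}.
\end{equation}
For the first term, write
\[
\chi K-S\chi=[\chi,S]+\chi\Pi(K-S)+\chi(1-\Pi)(K-S).
\]
By Lemma \ref{lem:approx}(1), this is an operator of rank at most $CM$ plus an operator of norm at most $Ce^{-M}$. For the second term, write
\[
G_K-\Pi G_S\chi=Q\Pi(K-S)P\chi+(1-\Pi)G_K\chi+G_K(1-\Pi_0)(1-\chi)+G_K\Pi_0(1-\chi).
\]
The first three summands are of type $M$ by Lemma \ref{lem:approx}(1) and (2). The last has Hilbert--Schmidt norm at most $e^{-M}\|G_K\|_2$. By Lemma \ref{lem:approx}(3), the right side of \eqref{eq:resolvent} is thus an operator of rank at most $CM$ plus an operator of Hilbert--Schmidt norm at most $C|\lambda|e^{4m-M}\sqrt{m\ell}$. The claim follows from \eqref{eq:M}.

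\smallskip\noindent\textbf{Step 2.} We prove the lower bound. Put $\tau=t/\sqrt r$, so that $\theta_{2\tau}\leq e_t\leq\theta_{\tau/2}$. Let $\tau_1=2\tau+4M/W$. Since
\[
\|(1-\Pi)\theta_{\tau_1}G_S\|_2^2\leq\int_W^\infty e^{-8Mv/W}\frac{dv}v\leq e^{-8M},
\]
we have $\theta_{\tau_1}X_S\theta_{\tau_1}\approx\Pi\theta_{\tau_1}X_S\theta_{\tau_1}$. Since $\theta_{\tau_1}\leq\chi e_t\leq e_t$, we also have
\[
D(\Pi\theta_{\tau_1}X_S\theta_{\tau_1})\leq D(e_t\Pi X_S\chi e_t).
\]
Step 1 and two applications of \eqref{eq:approxD} give
\begin{equation}\label{eq:lower}
D(\theta_{\tau_1}X_S\theta_{\tau_1})\leq(1+1/\ell)^2D(e_tX_Ke_t)+C\lambda^2\log\ell.
\end{equation}

\noindent\textbf{Step 3.} We prove the upper bound. Since $\|\Pi X_S(1-\Pi)\chi\|_2\leq C|\lambda|e^{2m-M}\sqrt{m\ell}$, Step 1 gives
\[
e_tX_Ke_t\approx e_t\Pi X_S\Pi\chi e_t.
\]
Put $\delta=m/\ell$, $\tau_2=\tau/2+\delta/W$ and $Z=\Pi\theta_{\tau_2}X_S\theta_{\tau_2}$. We have $e_t\Pi\leq e^\delta\theta_{\tau_2}\Pi$, and hence
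\[
D(e_t\Pi X_S\Pi\chi e_t)\leq D(e^{2\delta}Z).
\]
The derivative of $u\mapsto\log(1+e^us^2)$ is at most $\min(1,e^us^2)$. Therefore
\[
D(e^{2\delta}Z)-D(Z)\leq4\delta\sum_j\min\big(1,e^{4\delta}s_j(Z)^2\big).
\]
If $|\lambda|\leq1$, the sum is at most $C\|Z\|_2^2\leq C\lambda^2\ell$, by Lemma \ref{lem:approx}(3). If $|\lambda|>1$, then by Lemma \ref{lem:approx}(4) the operator $e^{2\delta}Z$ has rank at most $Cm\ell$ up to an error of Hilbert--Schmidt norm at most $C\sqrt\ell$. The sum is then at most $Cm\ell$. In both cases $D(e^{2\delta}Z)\leq D(Z)+C\lambda^2$. As $D(Z)\leq D(\theta_{\tau_2}X_S\theta_{\tau_2})$, \eqref{eq:approxD} yields
\begin{equation}\label{eq:upper}
D(e_tX_Ke_t)\leq(1+1/\ell)D(\theta_{\tau_2}X_S\theta_{\tau_2})+C\lambda^2\log\ell.
\end{equation}

Both $\tau_1$ and $\tau_2$ are within a factor $C\ell$ of $\max(\tau,m/\kappa)$, and $\ell_t=\log_+(1/\max(\tau,m/\kappa))\leq\ell$. So Lemma \ref{lem:sine} gives
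\[
D(\theta_{\tau_i}X_S\theta_{\tau_i})=\frac{\lambda^2}{2\pi^2}\big(\ell_t+O(\log\ell)\big),\qquad i=1,2.
\]
Inserting this into \eqref{eq:lower} and \eqref{eq:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Let $L(\lambda)=\log\E e^{\lambda(N^\B(0,r)-\E N^\B(0,r))}$. Apply Lemmas \ref{lem:det} and \ref{lem:main} with $t=0$ and with $2^{-j}\lambda$ in place of $\lambda$. This replacement increases $\ell$ by at most $j\log2$. Hence
\[
L(2^{1-j}\lambda)-2L(2^{-j}\lambda)=\frac{4^{-j}\lambda^2}{2\pi^2}\big(\ell+O(j+\log\ell)\big),\qquad j\geq1.
\]
Multiply by $2^{j-1}$ and sum over $j$. Since $L(0)=L'(0)=0$, the left side telescopes to $L(\lambda)$. Thus $L(\lambda)=\frac{\lambda^2}{4\pi^2}(\ell+O(\log\ell))$. Lemmas \ref{lem:det} and \ref{lem:main} at time $t$ now give the proposition.
\end{proof}

\section{The far tails: Proof of Proposition \ref{prop:far}}\label{sec:far}

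\begin{proof}[Proof of Proposition \ref{prop:far}(1)]
The bound on the lower tail of $\B_1(0)$ is classical; see \cite[Theorem 1.3]{RRV}. For the upper bound, let $N=N^\B(0,-s)$. The decay of the Airy function gives $\E N\leq C_1e^{-s^{3/2}}$. Hadamard's inequality for the correlation functions then gives
\[
\PP(N\geq j)\leq\E\binom Nj\leq\frac{(\E N)^j}{j!}\leq e^{C_1}e^{-js^{3/2}}.
\]

For the lower bound we use test functions, as in \cite{RRV}. By \cite[Theorem 1.1]{RRV}, $-\B_j(0)$ has the law of the $j$th lowest Dirichlet eigenvalue of $-\frac{d^2}{dx^2}+x+\sqrt2\,b'(x)$ on $(0,\infty)$, where $b$ is a standard Brownian motion. Put $a=s+j^{2/3}\geq1$ and $d=a^{-1/2}$. For $1\leq i\leq j$, let
\[
f_i(x)=\sqrt{2/d}\,\sin(\pi x/d)\one_{[(i-1)d,id]}(x).
\]
These functions are orthonormal, and the quadratic form of the operator is diagonal on them. Its values
\[
q_i=\pi^2a+\int xf_i^2\,dx+\sqrt2\int f_i^2\,db
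\]
are independent Gaussian variables. Each has variance $3\sqrt a$ and mean at most $\pi^2a+jd\leq Ca$. By the min--max principle,
\[
\PP(\B_j(0)>s)\geq\prod_{i=1}^j\PP(q_i<-s)\geq\overline\Phi(Ca^{3/4})^j\geq e^{-Cja^{3/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}(2)]
Put $b=t+\varpi$. The rational factor in \eqref{eq:density} equals $\frac1{z-w}+\frac{z+t-\varpi}{2(z+t)(w+b)}$. Hence
\[
\rho(x)=K_\Ai(x,x)+\frac12\Big(\Ai(x)-\varpi\int_0^\infty e^{-tu}\Ai(x+u)\,du\Big)g(x),\qquad g(x)=\frac1{2\pi\im}\int\frac{e^{-w^3/3+xw}}{w+b}\,dw.
\]
The pole $-b$ lies to the left of the contour, so we may move the vertex of the contour to $1+b_-\in[1,1+\varpi_-]$. On the new contour $|w+b|\geq\frac{\sqrt3}2(1+b_+)$. For $x\geq0$ this gives
\[
|g(x)|\leq C'e^{(1+\varpi_-)x}/(1+b_+),
\]
with $C'$ depending only on $\varpi_-$. Also $|\varpi|\leq\varpi_-+b_+$, and $\Ai(x+u)\leq Ce^{-\frac23x^{3/2}-u}$ for $x,u\geq0$. After increasing $C'$, we obtain $\rho(x)\leq C'e^{-\frac23x^{3/2}+(1+\varpi_-)x}$ for $x\geq0$. The claim follows from $\PP(\A_1^\varpi(t)>s)\leq\int_s^\infty\rho(x)\,dx$.
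\end{proof}

\section{Uniformity in time: Proof of Theorem \ref{thm:sup}}\label{sec:sup}

Fix $\varpi$, $k$ and $T$, and put $f(s)=\A_k^\varpi(T+s)+\gamma_k$ for $s\geq0$. The Gibbs property gives a one-sided bound on the second differences of $f$.

\begin{lemma}\label{lem:second}
For $0<\delta\leq1$, $s\geq\delta$ and $y\geq0$,
\[
\PP\Big(f(s-\delta)+f(s+\delta)-2f(s)>C\sqrt\delta\,(\sqrt k+y)\Big)\leq e^{-y^2/2}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $s>\delta$. Let $\mathcal L(t)=(\A^\varpi(t)-t^2)/\sqrt2$, and resample its top $k$ curves on $[T+s-\delta,T+s+\delta]$. Remove the floor $\mathcal L_{k+1}$. At both ends, lower the $i$th curve to height $\mathcal L_k-i\varepsilon$. By \cite[Lemmas 2.6 and 2.7]{CH}, these changes decrease the curves stochastically.

As $\varepsilon\downarrow0$, the bridges converge to a Brownian watermelon around the chord of $\mathcal L_k$. At the midpoint, their displacements from the chord are $\sqrt{\delta/2}$ times the eigenvalues of a $k\times k$ Hermitian matrix with density proportional to $e^{-\operatorname{Tr}H^2/2}$. By Gaussian concentration, the lowest of these eigenvalues is below $-C\sqrt k-y$ with probability at most $e^{-y^2/2}$. The parabola contributes only $2\delta^2$ to the second difference of $f$.
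\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
We may assume $x\geq k^{-1/3}$, since otherwise $I_k^\pm(x)\leq1$. Let $J=\lceil Bk^2(1+x)\rceil$, with $B$ a large absolute constant. Put $\delta_n=2^{-n}/J$ and $y=c_1x\sqrt J$, with $c_1$ a small absolute constant. With $C$ as in Lemma \ref{lem:second}, set
\[
\varepsilon_n=C\sqrt{\delta_n}\,(\sqrt k+y+2\sqrt n),\qquad n\geq1.
\]
Since $\sqrt{k/J}\leq x/\sqrt B$, we can choose $B$ and $c_1$ so that $\sum_{n\geq1}\varepsilon_n\leq x/6$. Let $\Omega$ be the event that
\[
f(s-\delta_n)+f(s+\delta_n)-2f(s)\leq\varepsilon_n\qquad\text{for all }n\geq1\text{ and }s\in\delta_n\mathbb Z\cap(0,2].
\]
We have $I_k^\pm(x)\leq k^2x^2(1+x)\leq Cy^2$. So Lemma \ref{lem:second} gives
\[
\PP(\Omega^c)\leq\sum_{n\geq1}2^{n+1}Je^{-y^2/2-2n}\leq CJe^{-cI_k^\pm(x)}.
\]

Work on $\Omega$, and let $\Gamma=\{0,\delta_0,\dots,1+\delta_0\}$. Passing from the piecewise linear interpolation of $f$ with mesh $\delta_{n-1}$ to the one with mesh $\delta_n$ lowers it by at most $\varepsilon_n/2$. Hence
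\begin{equation}\label{eq:inf}
\inf_{[0,1]}f\geq\min_\Gamma f-x/12.
\end{equation}

For the supremum, let $d_n$ be the maximum of $(f(s)-f(s+\delta_n))_+$ over $s\in\delta_n\mathbb Z\cap[0,1]$. Fix $n\geq1$ and put $u_j=f((j+1)\delta_n)-f(j\delta_n)$. On $\Omega$ we have $u_{j+1}\leq u_j+\varepsilon_n$. If $j\delta_n\leq1$ and $j'\in\{j,j+1\}$ is even, then $j'\delta_n\leq1$ and
\[
-d_{n-1}\leq u_{j'}+u_{j'+1}\leq2u_j+3\varepsilon_n.
\]
Thus $d_n\leq\frac12d_{n-1}+\frac32\varepsilon_n$, which gives $\sum_{n\geq1}d_n\leq d_0+3\sum_{n\geq1}\varepsilon_n$. Each point of $\delta_n\mathbb Z\cap[0,1]$ is joined to $\Gamma$ by steps to the right, with at most one step of each length $\delta_1,\dots,\delta_n$. Since $d_0\leq2\max_\Gamma|f|$ and $f$ is continuous,
\begin{equation}\label{eq:supf}
\sup_{[0,1]}f\leq3\max_\Gamma|f|+x/2.
\end{equation}

By \eqref{eq:inf} and \eqref{eq:supf}, on $\Omega$ the event in the theorem implies $\min_\Gamma f\leq-x/2$ for the lower sign, and $\max_\Gamma|f|\geq x/6$ for the upper sign. Apply Theorem \ref{thm:tails} at the $J+2$ points of $\Gamma$, using $I_k^-\geq I_k^+$ and $I_k^\pm(x/6)\geq cI_k^\pm(x)$. The total probability is at most $CJe^{-cI_k^\pm(x)}$. Finally, $J\leq Ck^2(1+x)$. The factor $1+x$ can be absorbed by decreasing $c$, because $I_k^\pm(x)\geq cx^{3/2}$ for $x\geq1$.
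\end{proof}

\end{document}
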